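\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\hd}{dim_H}
\DeclareMathOperator{\var}{var}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Measure of full dimension: the optimal modulus]{Measure of full dimension for nonconformal repellers: the optimal modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

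\begin{abstract}
Let $\pi\colon X\to Y$ be a factor map from an irreducible subshift of finite type $(X,T)$ onto a subshift $(Y,S)$, with $0<\htop(S)<\htop(T)$. We determine the moduli of continuity of positive functions $\varphi$ and $\psi$ which guarantee that
\[
\frac{h_{\mu\circ\pi^{-1}}(S)}{\int\psi\circ\pi\,d\mu}+\frac{h_\mu(T)-h_{\mu\circ\pi^{-1}}(S)}{\int\varphi\,d\mu}
\]
has an ergodic maximizing measure. If $\omega_n$ and $\omega'_n$ bound the $n$-th variations of $\varphi$ and $\psi$ up to a constant, the necessary and sufficient condition is $\liminf_n\sum_{k\le n}(\omega_k+\omega'_k)/\log n=0$. When it holds, every maximizing measure is ergodic. When it fails, the pairs with no ergodic maximizing measure are uniformly dense. Luzia had treated H\"older functions, and for continuous functions this answers a question of Gatzouras and Peres in the negative. As an application, we find the optimal modulus of continuity of the derivative for the existence of an ergodic measure of full dimension on skew-product perturbations of general Sierpinski carpets.
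\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence of an ergodic invariant measure whose Hausdorff dimension equals that of a given invariant set of an expanding map. For conformal maps such a measure exists even when the map is only $\mathrm C^1$ \cite{GP1}. The dimension of a measure is then the quotient of two affine functions, entropy and Lyapunov exponent. With two rates of expansion it is a sum of two such quotients, and the maximum of this sum over all invariant measures has no evident reason to be attained at an ergodic one. We find exactly how much regularity is needed for this to happen.

We first recall what is known. Measures of full dimension were found for general Sierpinski carpets by Bedford \cite{Be} and McMullen \cite{Mc}, for more general self-affine carpets by Lalley and Gatzouras \cite{LG}, and for invariant sets of diagonal toral endomorphisms by Kenyon and Peres \cite{KP}. For nonlinear products \cite{GP1} and skew products \cite{L1}, the dimension of the set was shown to be the supremum of the dimensions of ergodic measures. Gatzouras and Peres asked whether the corresponding symbolic problem, (\ref{D}) below, has an ergodic solution (\cite[Problem 2]{GP2}; see \cite[Remark 1]{L2}). Luzia \cite{L2} gave a positive answer for mixing subshifts of finite type and H\"older functions, and deduced that skew products $\mathrm C^2$-close to a general Sierpinski carpet have an ergodic measure of full dimension. Later, Feng \cite{Fe} proved uniqueness for the linear problem, in which the denominators are constant. For the nonlinear problem uniqueness may fail \cite{BF}, although it holds near many Sierpinski carpets \cite{L3}. In dimension three, existence fails even for affine maps \cite{DS}.

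We now state the main result. Subshifts are one-sided, over finite alphabets. We write $\M(T)$ for the set of $T$-invariant Borel probability measures. Let $\pi\colon(X,T)\to(Y,S)$ be a factor map between subshifts. Given positive continuous functions $\varphi$ on $X$ and $\psi$ on $Y$, put
\begin{equation}\label{D}
D(\mu)=\frac{h_{\mu\circ\pi^{-1}}(S)}{\int\psi\circ\pi\,d\mu}+\frac{h_\mu(T)-h_{\mu\circ\pi^{-1}}(S)}{\int\varphi\,d\mu},\qquad\mu\in\M(T).
\end{equation}
This function is upper semicontinuous. The measures at which it attains its maximum are called \emph{maximizing}.

\begin{definition}
A \emph{modulus} is a nonincreasing sequence $\omega=(\omega_n)_{n\ge1}$ of positive numbers tending to $0$. It is \emph{sublogarithmic} if
\[
\liminf_{n\to\infty}\frac{\omega_1+\dots+\omega_n}{\log n}=0.
\]
We denote by $\mathrm C^\omega(X)$ the space of functions $g$ with $\var_n g=O(\omega_n)$, where $\var_n g=\sup\{|g(x)-g(x')|:x_i=x'_i\text{ for }i\le n\}$.
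\end{definition}

Every summable modulus is sublogarithmic, as is every modulus with $\omega_n=o(1/n)$. The modulus $1/n$ is not.

\begin{thmA}
Let $(X,T)$ be an irreducible subshift of finite type, $\pi\colon X\to Y$ a factor map onto a subshift $(Y,S)$, and $\omega,\omega'$ moduli.
\begin{enumerate}
\item[(i)] Suppose that $\omega+\omega'$ is sublogarithmic. Then for all positive $\varphi\in\mathrm C^\omega(X)$ and $\psi\in\mathrm C^{\omega'}(Y)$, every maximizing measure is ergodic and has full support.
\item[(ii)] Suppose that $\omega+\omega'$ is not sublogarithmic and that $0<\htop(S)<\htop(T)$. Then every pair $(\varphi_0,\psi_0)$ of positive continuous functions is a uniform limit of pairs $(\varphi,\psi)\in\mathrm C^\omega(X)\times\mathrm C^{\omega'}(Y)$ with no ergodic maximizing measure.
\item[(iii)] Suppose that $\omega$ is not sublogarithmic and that $0<\htop(S)<\htop(T)$. Then for every positive H\"older $\psi$, the functions $\varphi\in\mathrm C^\omega(X)$ for which there is no ergodic maximizing measure are uniformly dense among the positive continuous functions.
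\end{enumerate}
\end{thmA}

\begin{rem}
The entropy assumption excludes only trivial cases. If $\htop(S)=0$, the first term of (\ref{D}) vanishes. If $\htop(S)=\htop(T)$, then $\pi$ is finite-to-one \cite[Theorem 8.1.16]{LM} and the second term vanishes. In both cases the maximizing measures form a closed face of $\M(T)$, so one of them is ergodic. Thus Theorem A decides the question for every factor map and every pair of moduli. In particular, the answer is negative for continuous functions, even on full shifts and with $\psi$ constant.
\end{rem}

\begin{rem}
The proof in \cite{L2} uses the uniqueness of relative equilibrium states. This requires a condition on the fibres (see \cite[Remark 3]{L2}) and fails for general factor maps \cite{PQS}. We need no such condition.
\end{rem}

We turn to the application. Let $f_0(x,y)=(lx,my)$ on $\mathbb T^2$, where $l>m>1$ are integers. Let $X$ be a subshift over $\{0,\dots,l-1\}\times\{0,\dots,m-1\}$, and let $\Lambda_0$ be its image under
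\[
z_0\big((i_k,j_k)_{k\ge1}\big)=\Big(\sum_k i_kl^{-k},\ \sum_k j_km^{-k}\Big).
\]
If $X$ is the full shift on a set of symbols, $\Lambda_0$ is a \emph{general Sierpinski carpet}. The \emph{rectangles} of the carpet are the sets $[\frac il,\frac{i+1}l]\times[\frac jm,\frac{j+1}m]\subset\mathbb T^2$ given by these symbols. Write $\cL(X)$ for the set of words occurring in $X$. Recall that $X$ has \emph{weak specification} if there is $p$ such that for all $u,v\in\cL(X)$ there is a word $c$ with $|c|\le p$ and $ucv\in\cL(X)$. Irreducible subshifts of finite type have this property.

\begin{definition}
Let $\rho\colon[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, vanishing only at $0$. Let $\mathcal S^\rho$ be the class of $\mathrm C^1$ maps $f(x,y)=(a(x,y),b(y))$ of $\mathbb T^2$ which are homotopic to $f_0$, satisfy $\partial_xa>b'>1$, and whose derivative has modulus of continuity $O(\rho)$. Such a map is conjugate to $f_0$ (see Section 4). The image $\Lambda$ of $\Lambda_0$ under the conjugacy is the \emph{$f$-continuation} of $\Lambda_0$.
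\end{definition}

\begin{thmB}
Consider the condition
\begin{equation}\label{rho}
\liminf_{\varepsilon\to0}\frac1{\log\log(1/\varepsilon)}\int_\varepsilon^1\frac{\rho(u)}u\,du=0.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{rho} holds and $X$ has weak specification, then for every $f\in\mathcal S^\rho$ the $f$-continuation $\Lambda$ carries an ergodic invariant measure $\mu$ with $\hd\mu=\hd\Lambda$.
\item[(ii)] Suppose that \eqref{rho} fails. Let $\Lambda_0$ be a general Sierpinski carpet whose rectangles are pairwise disjoint, occupy at least two rows, and include two in the same row. Then there are maps $f\in\mathcal S^\rho$, arbitrarily $\mathrm C^1$-close to $f_0$, such that $\hd\mu<\hd\Lambda$ for every ergodic invariant measure $\mu$ on the $f$-continuation $\Lambda$.
\end{enumerate}
\end{thmB}

Here $\hd\mu$ is the infimum of the Hausdorff dimensions of sets of full measure. So the $\mathrm C^2$ hypothesis of \cite[Theorem B]{L2} can be weakened to $\rho(u)=o(1/|\log u|)$, with no closeness to $f_0$, but not to $\rho(u)=1/|\log u|$. We do not decide whether (ii) extends to carpets with touching rectangles.

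The positive statements come from a result on chains of factors. Let $X=X_1\to X_2\to\dots\to X_d$ be factor maps between subshifts, and let $X_{d+1}$ be a point. For $\mu\in\M(T)$, let $e_i(\mu)$ be the entropy of the image of $\mu$ on $X_i$ minus the entropy of its image on $X_{i+1}$. Put $S_kg=\sum_{j<k}g\circ T^j$ and
\[
V_n(g)=\max_{k\le n}\var_k(S_kg)\le\var_1g+\dots+\var_ng.
\]

\begin{thmC}
Suppose that $X$ has weak specification.
\begin{enumerate}
\item[(i)] If $w_1,\dots,w_d>0$ and $g$ is continuous with $\liminf_nV_n(g)/\log n=0$, then $\sum_iw_ie_i(\mu)+\int g\,d\mu$ is maximal at a unique $\mu\in\M(T)$. This measure is ergodic and has full support.
\item[(ii)] If $\varphi_1,\dots,\varphi_d$ are positive and continuous on $X$ with $\liminf_n\sum_iV_n(\varphi_i)/\log n=0$, then every measure maximizing $\sum_ie_i(\mu)/\int\varphi_i\,d\mu$ is ergodic and has full support.
\end{enumerate}
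\end{thmC}

Uniqueness in (i) is due to Feng \cite{Fe} when $w_1\le\dots\le w_d$ and $V_n(g)$ is bounded, and to Pavlov \cite{Pa} when $d=1$. The passage from (i) to (ii) is a linearization, as in \cite{BKL}. The negative statements use a potential of Hofbauer type \cite{Ho} to confine the maximizing measures to a subshift. For the classical pressure this phenomenon is known as freezing; see \cite{CKQ} for constructions and \cite{JLS} for conditions on the modulus that prevent it. Here it must be produced for a nonlinear functional, by a uniformly small perturbation, and with any modulus beyond the threshold.

\section{Proof of Theorem C}

Passing to higher block presentations of $X_{d-1},\dots,X_1$ in turn, we may assume that the maps $\pi_i\colon X\to X_i$ act letter by letter. This preserves weak specification and does not increase $V_n$. Let $\cA$ be the alphabet of $X$, and write $x_j^k=x_j\dots x_k$. For $u\in\cL(X)$ of length $n$, let $[u]$ be its cylinder and put $g[u]=\min_{[u]}S_ng$. Then $g[uv]\ge g[u]+g[v]$.

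A \emph{random word} is a random element $W$ of $\cL(X)$ of fixed length. With $H$ denoting Shannon entropy, put $E_i(W)=H(\pi_iW\mid\pi_{i+1}W)$. We use three elementary facts.
\begin{enumerate}
\item[(E1)] $E_i(WW')\le E_i(W)+E_i(W')$.
\item[(E2)] Conditioning on a random variable $J$ does not increase $E_i(W)$. The sum over $i$ of the decreases is the mutual information $I(J;W)$.
\item[(E3)] If two random variables determine each other once a third one $\xi$ is known, their entropies differ by at most $H(\xi)$.
\end{enumerate}
If $x$ has law $\mu\in\M(T)$, then by (E1)
\[
e_i(\mu)=\lim_nE_i(x_1^n)/n=\inf_nE_i(x_1^n)/n.
\]
So $e_i$ is upper semicontinuous; it is also affine. The next lemma is the usual step in the proof of the variational principle, and holds for every subshift.

\begin{lemma}\label{limit}
Let $W_N$ be random words whose lengths $N$ tend to infinity. There is $\mu\in\M(T)$ such that, along a subsequence,
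\[
e_i(\mu)\ge\lim E_i(W_N)/N\quad\text{and}\quad\int g\,d\mu=\lim\E g[W_N]/N
\]
for all $i$ and all continuous $g$.
\end{lemma}

\begin{proof}
Extend $W_N$ to a random point $z\in X$, and let $\mu_N$ be the average of the laws of $z,Tz,\dots,T^{N-1}z$. Take a subsequence along which the numbers $E_i(W_N)/N$ converge and $\mu_N\to\mu$. Then $\mu$ is invariant, and the statement on integrals follows from $V_N(g)=o(N)$. Cut $W_N$ into blocks of length $k$ in each of the $k$ possible ways. By (E1) and (E2),
\[
kE_i(W_N)\le\sum_{j<N}E_i(z_{j+1}^{j+k})+O(k^2)\le NE_i(x_1^k)+O(k^2),
\]
where $x$ has law $\mu_N$. Divide by $kN$, and let $N\to\infty$ and then $k\to\infty$.
\end{proof}

\emph{Proof of} (i). Let $F(\mu)=\sum_iw_ie_i(\mu)+\int g\,d\mu$. Subtracting a constant from $g$, we assume $\max F=0$. For a random word put $F(W)=\sum_iw_iE_i(W)+\E g[W]$.

Given $u_1,\dots,u_k\in\cL(X)$, weak specification provides a word $u_1c_1\dots u_kc_k\in\cL(X)$ with $|c_j|\le p$ for $j<k$ and $\sum_j|c_j|=kp$. We fix one such word and say that it is \emph{glued} from $u_1,\dots,u_k$. Let $W$ be glued from independent random words $U_1,\dots,U_k$. The variable $\xi=(c_1,\dots,c_k)$ takes at most $((p+1)\#\cA^p)^k$ values. Given $\xi$, the word $\pi_iW$ and the tuple $(\pi_iU_1,\dots,\pi_iU_k)$ determine each other. So by (E3) there is a constant $C$ with
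\begin{equation}\label{glue}
F(W)\ge\sum_jF(U_j)-Ck.
\end{equation}
Glue $k$ independent copies of a random word $U$ of length $n$, and let $k\to\infty$. Lemma \ref{limit} gives a measure with $F(\mu)\ge(F(U)-C)/(n+p)$. Therefore
\begin{equation}\label{upper}
F(U)\le C\quad\text{for every random word }U.
\end{equation}
On the other hand, if $F(\mu)=0$ and $x$ has law $\mu$, then
\begin{equation}\label{lower}
F(x_1^n)\ge\sum_iw_i\big(E_i(x_1^n)-ne_i(\mu)\big)-V_n(g)\ge-V_n(g).
\end{equation}

The maximizers of $F$ form a nonempty compact face of $\M(T)$, whose extreme points are ergodic. So if (i) fails, there are ergodic maximizers $\mu,\mu'$ and a nonempty $u\in\cL(X)$ such that either $\mu\ne\mu'$, or $\mu=\mu'$ and $\mu[u]=0$. Let $x,x',J$ be independent, with $x$ of law $\mu$, $x'$ of law $\mu'$, and $J$ uniform on $\{1,\dots,n\}$. Let $W$ be glued from $x_1^J$, $u$ and ${x'}_1^{\,n+1-J}$. Its length does not depend on $J$. By (E2), (\ref{glue}) and (\ref{lower}),
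\begin{equation}\label{gain}
F(W)\ge(\min_iw_i)\,I(J;W)-2V_n(g)-O(1).
\end{equation}

We claim that there are a function $\hat J$ of $W$ and a constant $B$, independent of $n$, such that $|\hat J-J|\le B$ with probability at least $1/2$. If $\mu=\mu'$ and $\mu[u]=0$, take the position of the first occurrence of $u$ in $W$.

If $\mu\neq\mu'$, choose a locally constant $\gamma$ with $\int\gamma\,d\mu>1$ and $\int\gamma\,d\mu'<-1$. Apply the ergodic theorem to $\mu'$ and to the inverse of the natural extension of $\mu$. It gives $B_0$, independent of $n$, such that with probability at least $1/2$
\[
S_k\gamma(T^{J-k}x)\ge k-B_0\quad(0\le k\le J),\qquad S_k\gamma(x')\le B_0-k\quad(k\ge0).
\]
Extend $W$ to a point $z\in X$ by a fixed rule. On the above event,
\[
S_k\gamma(z)\le S_J\gamma(z)-|k-J|+B\qquad(1\le k\le n),
\]
where $B$ depends only on $B_0,\gamma,u,p$. So we can take for $\hat J$ the first $k\le n$ maximizing $S_k\gamma(z)$. The claim is proved.

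It follows that $H(J\mid W)\le\log2+\log(2B+1)+\frac12\log n$, so $I(J;W)\ge\frac12\log n-O(1)$. Now (\ref{upper}) and (\ref{gain}) contradict $\liminf V_n(g)/\log n=0$.

\emph{Proof of} (ii). Let $\mu$ be a maximizer, and put $w_i=1/\int\varphi_i\,d\mu$ and $t_i=w_ie_i(\mu)$. For $\mu'\in\M(T)$, the derivative of the functional along $(1-\theta)\mu+\theta\mu'$ at $\theta=0$ is
\[
\sum_iw_i\Big(e_i(\mu')-t_i\int\varphi_i\,d\mu'\Big).
\]
This is nonpositive for every $\mu'$, and zero for $\mu'=\mu$. Hence $\mu$ is the measure given by (i) for $g=-\sum_iw_it_i\varphi_i$. \qed

\begin{rem}\label{bounded}
By (\ref{upper}) and (\ref{lower}), if the functions are H\"older, then every measure $\mu$ as in Theorem C satisfies $E_i(x_1^n)=ne_i(\mu)+O(1)$.
\end{rem}

\section{Main result}

Part (i) of Theorem A is Theorem C(ii) with $d=2$. We write $\pi\mu=\mu\circ\pi^{-1}$ and
\[
h(\mu)=h_{\pi\mu}(S),\qquad r(\mu)=h_\mu(T)-h(\mu),
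\]
\[
\bar\psi(\mu)=\int\psi\circ\pi\,d\mu,\qquad\bar\varphi(\mu)=\int\varphi\,d\mu.
\]
Thus $D=s+t$, where $s=h/\bar\psi$ and $t=r/\bar\varphi$. We also write $D=G(h,r,\bar\psi,\bar\varphi)$, with $G(v)=v_1/v_3+v_2/v_4$. For a subshift $K\subset X$, let $\M(K)$ be the set of invariant measures carried by $K$, and let $D(K)=\max_{\M(K)}D$. This number depends continuously on $(\varphi,\psi)$ in the uniform norm.

We first record what remains true for all continuous functions.

\begin{proposition}\label{general}
Let $X$ be any subshift, and let $\varphi,\psi$ be positive and continuous. Then some maximizing measure has at most two ergodic components. If $X$ has weak specification, then $D(X)$ is the supremum of $D$ over ergodic measures, and for a residual set of pairs every maximizing measure is ergodic.
\end{proposition}

\begin{proof}
Let $\kappa$ be the value of $\bar\psi/\bar\varphi$ at a maximizing measure. On the section $\{\bar\psi=\kappa\bar\varphi\}$ of $\M(T)$, the upper semicontinuous affine function $h+\kappa r-D(X)\bar\psi$ has maximum $0$. This is attained at an extreme point of the section, which is then maximizing. By Dubins' theorem \cite{Du}, an extreme point of a hyperplane section of a compact convex set is a convex combination of at most two extreme points of that set.

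The second assertion follows from Theorem C by approximating $\varphi$ and $\psi$ by H\"older functions. Finally, the nonergodic measures form a countable union of compact sets. The pairs having a maximizing measure in one given such set form a closed set which contains no H\"older pair, and so is nowhere dense.
\end{proof}

For the rest of this section, $X$ is an irreducible subshift of finite type and $0<\htop(S)<\htop(T)$. We pass to a higher block presentation in which $X$ is defined by words of length two and $\pi$ acts letter by letter. This replaces $\omega$ by a shifted sequence $(\omega_{n+k})_n$, which does not affect the hypotheses.

Call a pair $(\varphi,\psi)$ \emph{balanced} if $\max s<D(X)$ and $\max t<D(X)$. This is an open condition in the uniform norm.

\begin{lemma}\label{balanced}
For a H\"older pair, every maximizing measure $\mu$ has $h(\mu)>0$ and $r(\mu)>0$. In particular, the pair is balanced.
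\end{lemma}

\begin{proof}
We know that $\mu$ is ergodic and has full support. Let $x$ have law $\mu$. If $h(\mu)=0$, then $H(\pi x_1^n)$ is bounded by Remark \ref{bounded}. So $\pi\mu$ has an atom and is carried by a periodic orbit. Then $Y$ is finite, a contradiction.

Since $\htop(S)<\htop(T)$, there are distinct words $u,u'\in\cL(X)$, of some length $k$, with the same first letter, the same last letter and the same image. Cut $x_1^N$ into blocks of length $k$, and replace each block equal to $u$, independently and with probability $1/2$, by $u'$. We get a random word $W_N$ with $\pi W_N=\pi x_1^N$ and
\[
H(W_N\mid\pi W_N)\ge H(W_N\mid x_1^N)=\lfloor N/k\rfloor\,\mu[u]\log2.
\]
Lemma \ref{limit} gives $\mu'$ with $\pi\mu'=\pi\mu$ and $r(\mu')>0$. So $D(\mu)\ge D(\mu')>s(\mu)$, and $r(\mu)>0$.

If $\max s=D(X)$, a measure maximizing $s$ would be maximizing with $r=0$. The same argument applies to $t$.
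\end{proof}

The plan is to find two disjoint subshifts such that a mixture of measures on them is better than any measure on either one. We then confine all maximizing measures to their union.

\begin{lemma}\label{code}
Let $\mu$ be ergodic, $0<h_0<h(\mu)$, $0<r_0<r(\mu)$, $\varepsilon>0$ and $u\in\cL(X)$. There is a subshift $K\subset X$, in every point of which $u$ occurs, such that on $\M(K)$
\[
h\le h_0+\varepsilon,\quad r\le r_0+\varepsilon,\quad|\bar\psi-\bar\psi(\mu)|\le\varepsilon,\quad|\bar\varphi-\bar\varphi(\mu)|\le\varepsilon,
\]
and some measure in $\M(K)$ has $h\ge h_0-\varepsilon$ and $r\ge r_0-\varepsilon$.
\end{lemma}

\begin{proof}
Write $h=h(\mu)$, $r=r(\mu)$, $\nu=\pi\mu$, and let $\varepsilon'>0$ be small. We use the Shannon--McMillan--Breiman and Birkhoff theorems. For large $n$, the words $v$ of length $n$ with
\[
\mu[v]\le e^{-n(h+r-\varepsilon')},\qquad|\log\nu[\pi v]+nh|\le n\varepsilon',
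\]
\[
\Big|\frac{g[v]}n-\int g\,d\mu\Big|\le\varepsilon'\quad\text{for }g=\varphi\text{ and }g=\psi\circ\pi
\]
have total measure at least $1/2$. Among them is a set $B$ of words with a common first letter, a common last letter, and total measure at least $2c$, where $c=1/(4\#\cA^2)$.

The words $y$ whose preimages in $B$ have total measure at least $c\,\nu[y]$ carry $\nu$-measure at least $c$. So there are at least $ce^{n(h-\varepsilon')}$ of them, and each has at least $ce^{n(r-2\varepsilon')}$ preimages in $B$. Select $\lceil e^{nh_0}\rceil$ of these words $y$, and $\lceil e^{nr_0}\rceil$ preimages of each.

By irreducibility there is a word $u^*$ containing $u$, of length bounded independently of $n$, which joins any two selected preimages. Let $K$ consist of all shifts of the sequences $v_1u^*v_2u^*\dots$, where the $v_j$ are selected preimages. Put $L=n+|u^*|$. The set $\pi K$ has $O(\lceil e^{nh_0}\rceil^{N/L})$ words of length $N$, and each has $O(\lceil e^{nr_0}\rceil^{N/L})$ preimages in $\cL(K)$. So on $\M(K)$ the functions $h$ and $r$ are at most $L^{-1}\log\lceil e^{nh_0}\rceil$ and $L^{-1}\log\lceil e^{nr_0}\rceil$. Both values are attained by choosing the $v_j$ independently and uniformly, and averaging over shifts. For large $n$, the bounds on the integrals follow from $V_n(g)=o(n)$.
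\end{proof}

\begin{proposition}\label{split}
Let $(\varphi_0,\psi)$ be a H\"older pair and $\eta>0$. There are a locally constant function $g$ with $\|g\|\le\eta$ and subshifts $K_1,K_2\subset X$ with $\pi K_1\cap\pi K_2=\emptyset$ such that, for the pair $(\varphi_0+g,\psi)$,
\begin{equation}\label{star}
D(K_1\cup K_2)>\max\{D(K_1),\,D(K_2),\,D(X)-\eta\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu$ be maximizing for $(\varphi_0,\psi)$, with values $h,r,\bar\psi,\bar\varphi$. It is ergodic, and $h,r>0$. For small $\beta>0$ put
\[
r_1=(\bar\varphi-\beta)\Big(\frac{r-\beta}{\bar\varphi}-\frac\beta{\bar\psi}\Big)\in(0,r),
\]
\[
v^1=(h-\beta,\ r_1,\ \bar\psi,\ \bar\varphi-\beta),\qquad v^2=(h-2\beta,\ r-\beta,\ \bar\psi,\ \bar\varphi).
\]
A direct computation gives
\begin{equation}\label{mix}
G(v^1)=G(v^2),\qquad G\Big(\frac{v^1+v^2}2\Big)=G(v^1)+\frac{\beta^2}{2\bar\psi(2\bar\varphi-\beta)}.
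\end{equation}
Let $0<\varepsilon<\beta$. Take $K_2$ from Lemma \ref{code} with $(h_0,r_0)=(h-2\beta,r-\beta)$. Since $\pi K_2$ has entropy less than $h$, there is $u\in\cL(X)$ with $\pi u\notin\cL(\pi K_2)$. Take $K_1$ from Lemma \ref{code} with this $u$ and $(h_0,r_0)=(h-\beta,r_1)$. Then $\pi K_1\cap\pi K_2=\emptyset$.

Let $g$ equal $-\beta$ on a clopen set containing $K_1$ and disjoint from $K_2$, and $0$ elsewhere. For the pair $(\varphi_0+g,\psi)$ we have $D(K_i)\le G(v^i)+O(\varepsilon)$. The average of the two measures provided by Lemma \ref{code} has $D\ge G((v^1+v^2)/2)-O(\varepsilon)$. Moreover, $D(X)$ and $G(v^1)$ both differ from $G(h,r,\bar\psi,\bar\varphi)$ by $O(\beta)$. By (\ref{mix}), it suffices to take $\beta$ small and then $\varepsilon$ much smaller than $\beta^2$.
\end{proof}

Now we define the confining potential. Let $\sigma$ be a modulus which is not sublogarithmic, let $q\ge2$, and let $\cW\subset\cL(X)$ be a set of words of length $q$. Call $k\ge1$ a \emph{defect} of $x\in X$ if $x_k^{k+q-1}\notin\cW$. Let $d(x)$ be the first defect, and let $Z=\{d=\infty\}$ be the subshift of points with no defect. For $\delta>0$ and $M\in\mathbb N$ put
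\[
U_M(x)=\delta\min\{1,\ \sigma_{d(x)+q}/\sigma_{M+q}\},\qquad\text{where }\sigma_\infty=0.
\]
This function vanishes exactly on $Z$. If $x_1^n={x'}_1^{\,n}$, then either $d(x)=d(x')$, or both exceed $n-q$. Hence $U_M\in\mathrm C^\sigma(X)$.

\begin{proposition}\label{freeze}
Let $(\varphi_0,\psi_0)$ be balanced and $\delta>0$. There is $\eta\in(0,\delta)$ with the following property. Let $(\varphi_1,\psi_1)$ be a H\"older pair uniformly within $\eta$ of $(\varphi_0,\psi_0)$, with functional $D_1$. Let $\sigma,q,\cW$ be as above, with $Z\neq\emptyset$ and $D_1(Z)\ge D_1(X)-\eta$.

Then for all large $M$ the following holds. If $U'\colon X\to[0,\delta]$ and $U''\colon Y\to[0,\delta]$ are continuous, and $U'+U''\circ\pi$ vanishes on $Z$ and is at least $U_M$, then every maximizing measure of $(\varphi_1+U',\psi_1+U'')$ is carried by $Z$.
\end{proposition}

\begin{proof}
Write $U=U_M$. Constants denoted by $C$ may depend on $\varphi_1,\psi_1,\cW$, but not on $M$.

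\emph{Step 1: cutting an orbit.} Given $x\in X$ and $N$, cut $x_1^N$ after each defect. Call a piece \emph{short} if its length is at most $M$, and \emph{long} otherwise. A piece of length $\ell$, other than the last one, contributes
\[
\Phi(\ell)=\delta\sum_{j=1}^\ell\min\{1,\sigma_{j+q}/\sigma_{M+q}\}
\]
to $S_NU(x)$. For short pieces, $\Phi(\ell)=\delta\ell$. Put $\Sigma(\ell)=\sum_{j=1}^\ell\sigma_{j+q}$. As $\sigma$ is not sublogarithmic, there is $c>0$ with $\Sigma(\ell)\ge c\log(1+\ell)$ for all $\ell\ge1$. The quotient $\Phi(\ell)/\Sigma(\ell)$ is nondecreasing, because the quotient of the $j$-th terms is. So for long pieces
\[
\Phi(\ell)\ge A_M\log(1+\ell),\qquad\text{where }A_M=c\,\delta M/\Sigma(M).
\]
Since $\sigma_n\to0$, we have $A_M\to\infty$. Therefore
\begin{equation}\label{pieces}
\sum_{\text{long}}\log(1+\ell)\le\frac{S_NU(x)}{A_M}+\log(1+N),\qquad\sum_{\text{short}}\ell\le\frac{S_NU(x)}\delta+M.
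\end{equation}

Regard $\cW$ as the set of edges of a directed graph whose vertices are words of length $q-1$. Its strongly connected components that contain an edge define irreducible subshifts of finite type $Z^1,\dots,Z^k\subset Z$. The positions of a piece, except the last, are the starting positions of consecutive edges of a path. A path never returns to a component that it has left. So each long piece splits into at most $C$ \emph{segments}, each of which is a word of some $Z^j$ (type $j$) or a single letter (type $0$). Each maximal run of short pieces is also declared to be one segment, of type $0$.

Let $\Gamma$ be the sum of $\log(1+\ell)$ over the lengths $\ell$ of all segments. There are at most $2\Gamma$ segments. The number of runs exceeds the number of long pieces by at most one, and a run of length $\ell$ satisfies $\log(1+\ell)\le\log(1+M)+\ell/M$. So (\ref{pieces}) gives
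\begin{equation}\label{Gamma}
\Gamma\le\varepsilon_MS_NU(x)+O(\log N),\qquad\varepsilon_M=\frac C{A_M}+\frac1{\delta M}\longrightarrow0,
\end{equation}
where the error term may depend on $M$. The segments of type $0$ have total length at most $S_NU(x)/\delta+M+2\Gamma$.

\emph{Step 2: rearranging.} Let $x$ have law $\mu\in\M(T)$, and put $\bar U=\int U\,d\mu$. For each $j\ge1$, join the segments of type $j$, in their order, into one word of $Z^j$, using connecting words of bounded length. Then join these $k$ words, followed by the segments of type $0$, into one word of $X$, again with connecting words of bounded length. Let $W_N$ consist of the first $N$ letters of the result.

Let $\xi$ record the lengths and types of the segments, the connecting words, and the letters deleted at the end. Given $\xi$, the words $x_1^N$ and $W_N$ determine each other, and so do their images under $\pi$.

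Since $\sum_{\ell\ge1}(1+\ell)^{-2}<1$, the weights $\prod_j(1+\ell_j)^{-2}$ of all sequences $(\ell_j)$ with sum $N$ add up to at most $1$. Indeed, their sum is the probability that a defective renewal process visits $N$. So the list of lengths has entropy at most $2\E\Gamma$. Given this list, the rest of $\xi$ takes at most $e^{C\Gamma}$ values. Hence $H(\xi)\le C\E\Gamma$. Also, the functions $g=\varphi_1$ and $g=\psi_1\circ\pi$ are H\"older, so $|g[W_N]-S_Ng(x)|\le C\Gamma$.

By (E3), (\ref{Gamma}) and Lemma \ref{limit}, we obtain $\tilde\mu\in\M(T)$ with
\begin{equation}\label{tilde}
\begin{gathered}
h(\tilde\mu)\ge h(\mu)-C\varepsilon_M\bar U,\qquad r(\tilde\mu)\ge r(\mu)-C\varepsilon_M\bar U,\\
\Big|\int g\,d\tilde\mu-\int g\,d\mu\Big|\le C\varepsilon_M\bar U\qquad(g=\varphi_1,\ \psi_1\circ\pi).
\end{gathered}
\end{equation}
Up to a bounded error, the $k$ words of $Z$ occupy at least as many positions of $W_N$ as there are letters in segments of nonzero type. So, for every $n$, the clopen set $\{d>n\}$ has $\tilde\mu$-measure at least $1-\bar U/\delta-2\varepsilon_M\bar U$. For large $M$ it follows that
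\begin{equation}\label{theta}
\tilde\mu=(1-\theta)\mu'+\theta\mu'',\qquad\mu'\in\M(Z),\quad\mu''\in\M(T),\quad\theta\le2\bar U/\delta.
\end{equation}

\emph{Step 3: comparing.} There are $B,\tau>0$, depending only on $(\varphi_0,\psi_0)$ and $\delta$, such that for all small $\eta\le1$
\[
1/B\le\varphi_1,\psi_1\le B-\delta,\qquad\max s_1,\ \max t_1\le D_1(X)-\eta-\tau.
\]
Here $D_1=s_1+t_1$. Choose $L$ such that, on $[0,\log\#\cA]^2\times[1/B,B]^2$, the function $G$ is $L$-Lipschitz for the maximum norm, and its second derivative along any line segment parametrized by $[0,1]$ is at least $-2L$. We fix $\eta$ so small that also
\[
2(1+L)\sqrt\eta/\delta<\tau/(2B).
\]

Consider $P(\theta)=D_1((1-\theta)\mu'+\theta\mu'')$ for $\theta\in[0,1]$. We have $P(0)\le D_1(Z)$ and $P\le D_1(Z)+\eta$, and $P(\theta)+L\theta^2$ is convex. Use convexity on $[0,\sqrt\eta]$ and the upper bound on $[\sqrt\eta,1]$ to get
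\[
P(\theta)\le D_1(Z)+(1+L)\sqrt\eta\,\theta.
\]
Since $G$ increases with its first two arguments, (\ref{tilde}) and (\ref{theta}) now show that, for large $M$ and every $\mu\in\M(T)$,
\begin{equation}\label{exact}
D_1(\mu)\le D_1(Z)+\Big(\frac\tau{2B}+LC\varepsilon_M\Big)\bar U\le D_1(Z)+\frac{3\tau}{4B}\,\bar U.
\end{equation}

Let $D$ be the functional of $(\varphi_1+U',\psi_1+U'')$, and let $\mu$ maximize it. Then $D_1(\mu)\ge D(\mu)\ge D(Z)=D_1(Z)$, so $s_1(\mu)\ge\tau$ and $t_1(\mu)\ge\tau$. Hence
\[
D(\mu)=D_1(\mu)-s_1(\mu)\frac{\int U''\,d\pi\mu}{\int(\psi_1+U'')\,d\pi\mu}-t_1(\mu)\frac{\int U'\,d\mu}{\int(\varphi_1+U')\,d\mu}\le D_1(\mu)-\frac\tau B\,\bar U.
\]
With (\ref{exact}) this gives $D_1(Z)\le D_1(Z)-\tau\bar U/(4B)$. So $\bar U=0$, that is, $\mu(Z)=1$.
\end{proof}

\emph{Proof of Theorem A}(iii). It suffices to approximate a locally constant positive function $\varphi_0$. The pair $(\varphi_0,\psi)$ is balanced by Lemma \ref{balanced}. Given $\delta>0$, take $\eta$ from Proposition \ref{freeze}. Then take $\varphi_1=\varphi_0+g$ and $K_1,K_2$ from Proposition \ref{split}, and let $D_1$ be the functional of $(\varphi_1,\psi)$.

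Let $\cW_i$ be the set of words of length $q$ of $K_i$. Let $Z_i$ be the set of points of $X$ all of whose subwords of length $q$ lie in $\cW_i$. As $q\to\infty$, the sets $Z_i$ decrease to $K_i$, so $D_1(Z_i)\to D_1(K_i)$ by upper semicontinuity. Fix $q$ so large that $\pi K_1$ and $\pi K_2$ have no common word of length $q-1$, and that (\ref{star}) holds with $Z_1,Z_2$ in place of $K_1,K_2$. Then $\cW=\cW_1\cup\cW_2$ defines $Z=Z_1\cup Z_2$, and $\pi Z_1\cap\pi Z_2=\emptyset$.

Apply Proposition \ref{freeze} with $\sigma=\omega$, $U'=U_M$ and $U''=0$. The function $\varphi=\varphi_1+U_M$ belongs to $\mathrm C^\omega(X)$ and is within $2\delta$ of $\varphi_0$. Every maximizing measure of $(\varphi,\psi)$ is carried by $Z$, where $\varphi=\varphi_1$. By (\ref{star}), it gives positive mass to both $Z_1$ and $Z_2$. So it is not ergodic. \qed

\medskip
\emph{Proof of Theorem A}(ii). We may assume that $(\varphi_0,\psi_0)$ is H\"older, hence balanced. The preceding proof, with the modulus $1/n$, gives a continuous $\varphi_*$ as close to $\varphi_0$ as we wish, and subshifts $Z_1,Z_2$ with disjoint images. Every maximizing measure of $(\varphi_*,\psi_0)$ is carried by $Z_1\cup Z_2$ and charges both sets. We may assume that this pair is balanced. For this pair, the disjoint subshifts $K_i'=\pi^{-1}\pi Z_i$ satisfy
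\[
D(K_1'\cup K_2')=D(X)>\max\{D(K_1'),D(K_2')\}.
\]
Given $\delta>0$, take $\eta$ from Proposition \ref{freeze} for the pair $(\varphi_*,\psi_0)$. Choose a locally constant pair $(\varphi_1,\psi_1)$ within $\eta$ of it, for which $K_1',K_2'$ satisfy (\ref{star}).

Let $\cW_i$ now consist of the words of $X$ of length $q$ whose image is a word of $\pi K_i'$. These sets define subshifts $Z_i'$ which decrease to $K_i'$ as $q\to\infty$. As before, for large $q$ the set $\cW_1\cup\cW_2$ defines the disjoint union $Z_1'\cup Z_2'$, and $Z_1',Z_2'$ satisfy (\ref{star}).

This time $d(x)$ depends only on $\pi x$. So, with $\sigma=\omega+\omega'$, we can define
\[
U'=\delta\min\{1,\omega_{d+q}/\sigma_{M+q}\}\in\mathrm C^\omega(X),\qquad U''=\delta\min\{1,\omega'_{d+q}/\sigma_{M+q}\}\in\mathrm C^{\omega'}(Y).
\]
The sum $U'+U''\circ\pi$ vanishes on $Z_1'\cup Z_2'$ and is at least $U_M$. By Proposition \ref{freeze} and (\ref{star}), for large $M$ every maximizing measure of $(\varphi_1+U',\psi_1+U'')$ charges both $Z_1'$ and $Z_2'$, and so is not ergodic. This pair is within $2\delta$ of $(\varphi_*,\psi_0)$. \qed

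\section{Measure of full dimension}

Let $f(x,y)=(a(x,y),b(y))$ be $\mathrm C^1$ and homotopic to $f_0$, with $\partial_xa>b'>1$. Fix a lift $F$ of $f$ to $\mathbb R^2$, chosen close to the linear lift $F_0$ when $f$ is close to $f_0$. For large $\kappa$, the derivative of $F^{-1}$ uniformly contracts the norm $\max\{|v_1|/\kappa,|v_2|\}$ and preserves the cone $|v_1|\le\kappa|v_2|$. So $f$ is expanding, and $\Theta=\lim F^{-n}F_0^n$ is a homeomorphism which commutes with integer translations and satisfies $F\Theta=\Theta F_0$ \cite{Sh}. It maps horizontal lines to horizontal lines. By the cone condition, it maps vertical lines to graphs of $\kappa$-Lipschitz functions of $y$.

Put $\chi=\Theta\circ z_0$, so that $\Lambda=\chi(X)$ modulo $\mathbb Z^2$. For $\xi=(i_k,j_k)_{k\ge1}\in X$ we have
\begin{equation}\label{conj}
F(\chi(\xi))=\chi(T\xi)+(i_1,j_1).
\end{equation}
Let $\pi\xi=(j_k)_{k\ge1}$ and $Y=\pi X$. Define $\varphi(\xi)$ and $\psi(\pi\xi)$ to be the values of $\log\partial_xa$ and $\log b'$ at $\chi(\xi)$. Then $\varphi>\psi\circ\pi>0$. Every ergodic invariant measure on $\Lambda$ is the image $\chi\mu$ of an ergodic $\mu\in\M(T)$.

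The following formula is known in closely related settings \cite{GP1,L1}. We include a proof because we need it for $\mathrm C^1$ maps. It uses the approximate squares of \cite{Mc,LG,KP}.

\begin{theorem}\label{dim}
If $\mu\in\M(T)$ is ergodic, then $\hd\chi\mu=D(\mu)$. If $X$ has weak specification, then $\hd\Lambda=D(X)$.
\end{theorem}

\begin{proof}
For $k\le n$, let $B(\xi,k,n)$ be the set of points of $X$ which share with $\xi$ the digits $i_1,\dots,i_k$ and $j_1,\dots,j_n$. These digits define a closed rectangle of size $l^{-k}\times m^{-n}$. Let $Q(\xi,k,n)$ be its image under $\Theta$. It contains $\chi(B(\xi,k,n))$ and has $\kappa$-Lipschitz sides.

The map $F^k$ sends each horizontal section of $Q(\xi,k,n)$ onto a segment of length one, and $b^n$ does the same to its projection to the $y$-axis. In particular,
\begin{equation}\label{diam}
\operatorname{diam}Q(\xi,n,n)=O(\lambda^n),\qquad\lambda=1/\min b'<1.
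\end{equation}
By the uniform continuity of $Df$, it follows that, uniformly in $\xi$, the set $Q(\xi,k,n)$ has height $e^{-S_n\psi(\pi\xi)+o(n)}$ and horizontal sections of length $e^{-S_k\varphi(\xi)+o(k)}$. So if both Birkhoff sums are $R+o(R)$, then
\begin{equation}\label{square}
\operatorname{diam}Q\le e^{-R+o(R)},\qquad\operatorname{area}Q\ge e^{-2R-o(R)}.
\end{equation}

Let $\mu$ be ergodic. For $R\in\mathbb N$ put $k=\lfloor R/\bar\varphi(\mu)\rfloor$ and $n=\lfloor R/\bar\psi(\mu)\rfloor\ge k$. We claim that, almost surely,
\begin{equation}\label{mass}
-\log\mu(B(\xi,k,n))=nh(\mu)+kr(\mu)+o(R)=RD(\mu)+o(R).
\end{equation}
Pass to the natural extension. Let $\cG_n$ be the $\sigma$-algebra generated by $j_1,\dots,j_n$, and $\cG$ the one generated by all $j_i$, $i\in\mathbb Z$. Write $I_k(\cdot)$ for the conditional information of $\xi_1^k$. The Shannon--McMillan--Breiman theorem for $\mu$ and $\pi\mu$ gives $I_k(\cG_k)/k\to r(\mu)$ almost surely. Its conditional version \cite[Appendix B]{Do} gives $I_k(\cG)/k\to r(\mu)$ almost surely.

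For $\sigma$-algebras $\cG'\subset\cG''$ we have $\E\exp(I_k(\cG'')-I_k(\cG'))\le1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\[
I_k(\cG)-o(R)\le I_k(\cG_n)\le I_k(\cG_k)+o(R).
\]
Adding the information of $j_1\dots j_n$, which is $nh(\mu)+o(R)$, we get (\ref{mass}).

By the theorems of Birkhoff and Egorov, (\ref{square}) and (\ref{mass}) hold uniformly on sets $A$ of measure arbitrarily close to one. For a given $R$, the distinct sets $Q$ have disjoint interiors. Comparing areas, a ball of radius $e^{-R}$ meets at most $e^{o(R)}$ of the sets $Q(\xi,k,n)$ with $\xi\in A$. So its $\chi(\mu|_A)$-measure is at most $e^{-RD(\mu)+o(R)}$, which gives $\hd\chi\mu\ge D(\mu)$. Also, $\chi(A)$ is covered by at most $e^{RD(\mu)+o(R)}$ of these sets, which gives the reverse inequality.

By Proposition \ref{general}, it remains to prove $\hd\Lambda\le D(X)$. Let $D_q$ be the maximum of
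\[
\frac{H(\pi W)}{\E(\psi\circ\pi)[W]}+\frac{H(W\mid\pi W)}{\E\varphi[W]}
\]
over random words $W$ of length $q$. By Lemma \ref{limit}, $\limsup_qD_q\le D(X)$. Fix $q$ and $\varepsilon>0$. Given $\xi\in X$ and $n\in q\mathbb N$, let $W_n$ be a uniformly chosen one of the $n/q$ consecutive $q$-blocks of $\xi_1^n$. Put
\[
s_n=\frac{(n/q)H(\pi W_n)}{S_n\psi(\pi\xi)},\qquad t_n=\frac{(n/q)H(W_n\mid\pi W_n)}{S_n\varphi(\xi)}.
\]
Then $s_n+t_n\le D_q$.

For $k\in q\mathbb N$, let $R=\lfloor S_k\varphi(\xi)\rfloor$, and let $n\ge k$ be the least multiple of $q$ with $S_n\psi(\pi\xi)\ge S_k\varphi(\xi)$. Let $k\to\infty$ along a sequence on which $t_k$ tends to its lower limit. Eventually $t_k\le t_n+\varepsilon$, and
\begin{equation}\label{types}
\frac nqH(\pi W_n)+\frac kqH(W_k\mid\pi W_k)\le(D_q+2\varepsilon)R.
\end{equation}
For a given $R$, there are only polynomially many possibilities for $k$, $n$ and the laws of $\pi W_n$ and $W_k$. For each of them, the usual bound on multinomial coefficients shows that the number of sets $B(\xi,k,n)$ is at most the exponential of the left side of (\ref{types}). Thus, for large $R$, there is a family of at most $e^{(D_q+3\varepsilon)R}$ sets of diameter at most $e^{-R+o(R)}$, such that every point of $\Lambda$ is covered for infinitely many $R$. Hence $\hd\Lambda\le D_q+3\varepsilon$.
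\end{proof}

\emph{Proof of Theorem B.} Comparison of the sum with the integral shows that, for any $\lambda\in(0,1)$, condition (\ref{rho}) holds if and only if the modulus $(\rho(\lambda^n))_n$ is sublogarithmic.

(i) By (\ref{diam}) and the concavity of $\rho$, the $n$-th variations of $\varphi$ and $\psi\circ\pi$ are $O(\rho(\lambda^n))$. Theorem C gives an ergodic maximizing measure $\mu$. By Theorem \ref{dim}, $\hd\chi\mu=\hd\Lambda$.

(ii) Here $X$ is a full shift with $0<\htop(S)<\htop(T)$. Let $\omega_n=\rho((2l)^{-n})$, and let $\delta>0$ be small. Theorem A(iii) gives $\varphi\in\mathrm C^\omega(X)$ with $\|\varphi-\log l\|\le\delta$, such that $(\varphi,\log m)$ has no ergodic maximizing measure. We construct a map whose associated pair is $(\varphi,\log m)$. Below, $C$ denotes constants that depend only on the carpet.

For a word $v$ put $w(v)=e^{-\varphi[v]}$, with $w(\emptyset)=1$. Adding a letter at the end of $v$ multiplies $w(v)$ by at most $e^\delta/l$, and $w(v)\ge(le^\delta)^{-|v|}$. Let $v'$ be $v$ without its first letter. Since $T[v]=[v']$, the quotient $J(v)=w(v')/w(v)$ lies between the minimum and the maximum of $e^\varphi$ on $[v]$. Define
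\[
x(\xi)=\frac1l\sum_{k\ge0}i_{k+1}w(\xi_1^k),\qquad y(\xi)=\sum_{k\ge1}j_km^{-k},\qquad z(\xi)=(x(\xi),y(\xi)),
\]
and
\[
g(\xi)=x(T\xi)+i_1-lx(\xi)=\frac1l\sum_{k\ge1}i_{k+1}\big(J(\xi_1^k)-l\big)w(\xi_1^k).
\]
Then $|z-z_0|\le C\delta$ and $|g|\le C\delta$.

Suppose that $\xi$ and $\xi'$ first differ at position $n+1$. Since the rectangles are disjoint, either $|i_{n+1}-i'_{n+1}|\ge2$ or $|j_{n+1}-j'_{n+1}|\ge2$. In the first case, for small $\delta$,
\[
|x(\xi)-x(\xi')|\ge\frac{w(\xi_1^n)}l\Big(2-(l-1)\sum_{k\ge1}(e^\delta/l)^k\Big)\ge\frac{w(\xi_1^n)}{2l}.
\]
In the second case, $|y(\xi)-y(\xi')|\ge m^{-n-1}\ge w(\xi_1^n)/m$. In both cases the distance $\Delta=|z(\xi)-z(\xi')|$ satisfies
\[
\Delta\ge w(\xi_1^n)/(2l)\ge(2l)^{-n-1}.
\]
Let $n\ge1$. For $k\ge n$, both $J(\xi_1^k)$ and $J({\xi'}_1^{\,k})$ are within $C\var_n\varphi$ of $e^{\varphi(\xi)}$. The terms with $k<n$ are the same in the series for $\xi$ and for $\xi'$. Hence
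\[
\big|g(\xi')-g(\xi)-(e^{\varphi(\xi)}-l)(x(\xi')-x(\xi))\big|\le Cw(\xi_1^n)\var_n\varphi\le C\Delta\var_n\varphi.
\]
Moreover, $\var_n\varphi\le2\delta$, and $\var_n\varphi=O(\rho(\Delta))$ by concavity.

On the closed set $P=z(X)+\mathbb Z^2$, consider the periodic function $g$ and the periodic vector field $N=(e^\varphi-l,0)$. We have just treated the pairs of points with the same first symbol and the same integer translation. For small $\delta$, all other pairs of points of $P$ are at distance at least $1/C$, again because the rectangles are disjoint. Put $\tilde\rho=\min\{1,C'\rho\}$, where $C'$ is large depending on $\varphi$ and $\delta$. Then $\tilde\rho(1)=1$, and for all $z,z'\in P$,
\begin{gather*}
|g|,|N|\le C\delta,\qquad|N(z)-N(z')|\le C\delta\,\tilde\rho(|z-z'|),\\
|g(z')-g(z)-N(z)\cdot(z'-z)|\le C\delta\,|z-z'|\,\tilde\rho(|z-z'|).
\end{gather*}

We use Whitney's extension theorem for a concave modulus (\cite{Gl}; see also \cite[Chapter VI]{St}). It says that data satisfying these inequalities on a closed subset of $\mathbb R^2$ extend to a $\mathrm C^1$ function $g$, with $\nabla g=N$ on that set, which satisfies the same inequalities everywhere up to an absolute constant factor. To make the extension periodic, replace it by $\sum_{k\in\mathbb Z^2}(\zeta g)(\cdot+k)$, where $\zeta$ is a fixed smooth function of compact support whose integer translates add up to $1$. This does not change $g$ or $\nabla g$ on $P$.

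The map $F(x,y)=(lx+g(x,y),my)$ then defines an element $f$ of $\mathcal S^\rho$ at $\mathrm C^1$-distance at most $C\delta$ from $f_0$. By the definition of $g$, the map $z$ satisfies (\ref{conj}), as $\chi$ does. So $F^nz(\xi)-F^n\chi(\xi)$ is bounded in $n$, and $z=\chi$ because $F^{-1}$ is a contraction. On $P$ we have $\partial_xa=e^\varphi$, so the pair associated with $f$ is $(\varphi,\log m)$. By Theorem \ref{dim}, every ergodic $\mu$ satisfies
\[
\hd\chi\mu=D(\mu)<D(X)=\hd\Lambda.
\]
This completes the proof. \qed

\end{document}
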